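# A complete search method for thin positions of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a $c$-crossing diagram of a non-splittable link we construct $2^{O(c^5\log c)}$ positions that include every thin position, up to isotopy and a height-preserving move. No finite list can do this without the move. The construction also shows that deciding whether a link has width at most $k$ is in NP.

## 1 Introduction

Gabai [G] defined thin position by minimizing over all embeddings of a link, and the definition does not say how to find a minimizer. Thompson [T1] proved that a thin position is a bridge position unless the exterior contains an essential meridional planar surface. Rieck and Sedgwick [RS] determined the thin positions of connected sums of small knots. Heath and Kobayashi [HK] then constructed, for a non-splittable link, a set of positions at least one of which is thin. They take three things as given: the bridge index of the link, a list of essential meridional planar surfaces, and the bridge indices of the signed graphs that these surfaces cut out. Later Coward [C] showed that the bridge index of a hyperbolic knot can be computed, and Lee [Le] expressed width as a minimum over all diagrams. We know of no published result that bounds the cost of the search, or that describes all thin positions of a general link.

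In this paper we remove the three assumptions of [HK], bound the cost, and find every thin position rather than one. From a diagram with $c$ crossings we list, in time $2^{O(c^5\log c)}$ and polynomial space, a set containing every thin position up to equivalence and *rethreading*, a move that reroutes a part of the link without changing any height (Theorem 4). It follows that upper bounds for width and trunk can be certified in polynomial time (Corollary 5). Section 5 shows that the statement is false without rethreading, and that the list must be exponentially long. We do not claim that the exponent is optimal, or that the list is free of repetitions.

The reduction to almost normal spheres follows familiar lines. The usual obstacle after that is normal tori, which allow surfaces of fixed topology to have unbounded weight (see [C], [Li]). Sections 3.3 and 3.4 overcome it by moving the triangulation instead of the spheres.

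## 2 Preliminaries

Write $S^3$ minus two poles as $S^2\times\mathbb R$, with height function $h$. A *position* of a link $L$ is an isotopic link $\lambda$ on which $h$ is Morse with distinct critical values. Its *level counts* are the numbers $|\lambda\cap h^{-1}(r)|$, one for each interval between consecutive critical values. Their sum is the *width* and their maximum is the *trunk*. The minima over all positions are $w(L)$ and $\operatorname{trunk}(L)$, and a position of width $w(L)$ is *thin*. Levels at which the count is locally largest or smallest are *thick* or *thin*.

We use three operations. The first two are as in [Su], and the third is related to the re-embeddings of [SS].

1. An *equivalence* is an isotopy through Morse links during which no maximum is level with a minimum.
2. A *thinning* passes a maximum below a minimum, or cancels a maximum with a minimum.
3. Let $B$ be a ball whose boundary meets $\lambda$ only in a level disc. Let $g$ be a height-preserving embedding of $B$, equal to the identity near this disc, whose image misses $\lambda\setminus B$. Replacing $\lambda\cap B$ by $g(\lambda\cap B)$ is a *rethreading*.

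Rethreading preserves the link type, since both balls can be shrunk towards the disc. Positions are *similar* if equivalences and rethreadings connect them; they then have the same level counts. We write $\lambda'\preceq\lambda$ if the three operations lead from $\lambda$ to $\lambda'$. A thinning lowers the width and does not raise the trunk. So if $\lambda$ is thin and $\lambda'\preceq\lambda$, the two are similar.

**Triangulations.** Let $L$ be non-splittable, with a diagram of $c\ge1$ crossings. By [HLP] and a barycentric subdivision, we obtain in polynomial time a simplicial triangulation of $S^3$ with $t=O(c)$ tetrahedra and with $L$ as a full subcomplex. The *weight* $\|S\|$ of a surface is its number of points on the 1-skeleton. A surface is *almost normal* if it is normal except for one octagon, or one tube that joins two normal discs along a segment of an edge. We quote three results.

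**(Q1)** [K, Sections 2, 3] Among more than $10t$ disjoint normal spheres, two are parallel. Let $W$ be a submanifold with normal boundary that contains no vertex, and sort its normal discs into classes by normal isotopy in $W$. Normal surfaces in $W$ correspond to non-negative integer solutions of the matching equations that satisfy the quadrilateral condition. Euler characteristic is linear, and each such surface is a sum of connected ones of weight less than $2^{18t}\|\partial W\|$.

**(Q2)** [MSTW, Theorem 1.1] Given two systems of $m$ and $n$ disjoint proper arcs in a compact planar surface, some homeomorphism fixing the boundary moves the second so that it crosses the first $O(mn)$ times. The constant is absolute.

**(Q3)** [AHT] Given isometries between subintervals of $\{1,\dots,N\}$, and non-negative integer vector weights that are constant on given subintervals, the orbits and their total weights can be computed in time polynomial in the binary size of the input.

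From each component of $L$ delete one open edge, and let $N_k$ be a thin neighborhood of the remaining arc. Since $L$ is full, $\partial N_k$ is normal. A *base* $M$ is the closure of the complement of the $N_k$ and of further disjoint balls. These further balls are to miss $L$, have normal boundaries, and contain all remaining vertices. Let $\Gamma$ be the part of the 1-skeleton in $M$. It consists of arcs. Since $\Gamma\cup\partial M$ is connected, $M\setminus\Gamma$ is irreducible.

Call a normal sphere *peripheral* if it is parallel to a component of $\partial M$. We note the following.

**(N)** A surface that has a disc in the class of every disc of some component of $\partial M$ has a peripheral component. Indeed, the discs nearest to that component close up.

There is a base with $\|\partial M\|=2^{O(t^2)}$ in which every normal sphere missing $L$ is peripheral. To see this we follow [K], starting with the vertex neighborhoods as the further balls. A non-peripheral sphere missing $L$ has a summand as in (Q1) with positive Euler characteristic. This summand is a sphere, it misses $L$, and by (N) it is not peripheral. Remove the ball that it bounds away from $L$, and repeat. There are at most $10t$ steps. We use this base throughout Section 3.

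**Splittings.** Let $C$ be a punctured 3-sphere with one boundary sphere $\partial_+C$ singled out, and let $\partial_-C$ be the rest of its boundary. Let $\tau\subset C$ consist of proper arcs. We call $(C,\tau)$ a *block* if it has a *disc system*. This is a family of disjoint discs missing $\tau$, with boundaries in $\partial_+C$, that cuts $C$ into balls with at most one unknotted arc and products $(S\times I,\text{points}\times I)$, one for each sphere $S$ of $\partial_-C$. Arcs with both ends in $\partial_+C$ are *bridges*, and the others are *vertical*. The following facts are standard (see [HS]).

**(B1)** Cutting along a disc that misses $\tau$ and has boundary in $\partial_+C$ takes blocks to blocks. So does removing a neighborhood of a bridge disc, and so do the inverse operations. Deleting an arc, doubling an arc, or gluing a block to a sphere of $\partial_-C$ also gives a block.

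**(B2)** The surface $\partial_-C\setminus\tau$ is incompressible in $C\setminus\tau$.

**(B3)** Consider Morse arcs in $S^3$ minus some small balls. Suppose that they meet each ball in a level disc, its *door*, either all from above (a *source*) or all from below (a *sink*). A level sphere with the maxima and sinks above it, and the minima and sources below it, cuts this pair into two blocks. There is one bridge for each critical point. Any two blocks glued along $\partial_+$ have such a *picture*.

A *splitting* $\mathcal H$ cuts $M$ along disjoint *thin spheres* into an ordered list of *pieces* $X_1,\dots,X_r$. It cuts each $(X_i,\Gamma\cap X_i)$ along a *thick sphere* $H_i$ into a lower and an upper block, with $\partial_+=H_i$. We require that:

- every sphere meets $\Gamma$;
- $\partial M$ lies in lower blocks;
- each thin sphere lies in the upper block of some $X_i$ and the lower block of some $X_j$ with $i<j$.

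**Cocoons.** The next construction adapts the cocoons of [HK]. Fill in the balls outside $M$ and forget $\Gamma\setminus L$. Each $N_k$ then contributes a lower bridge of $L$.

Choose an orientation-preserving picture of each piece, with $H_i$ at height $i$ and with its arcs, sources and sinks in a thin slab around that height. Extend the doors monotonically to the faces of the slab. Remove from the slab a neighborhood of a monotone arc that crosses it and misses all of this. What remains is a solid cylinder, the *cocoon* $R_i$.

Place the cocoons at their heights in one copy of $S^3$. Join the two doors of each thin sphere by a monotone *pipe* that misses the cocoons and the other pipes. In the pipe put a braid that induces the given gluing of punctured spheres. The pieces form a tree, so the cocoons and pipes form a ball. It is a copy of the complement of a ball missing $L$. We have therefore built a position of $L$, which we call a *realization* of $\mathcal H$.

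**Proposition 1.** *Any two realizations of a splitting are similar.*

*Proof.* Since $L$ is non-splittable, we may fill in the balls missing $L$ that are bounded by thin spheres. A level section of a pipe cuts the union of the cocoons and pipes into two balls, its *branches*. We consider the choices in turn.

*Pipes and monotone arcs.* Seen from $X_i$, a realization is the picture of $X_i$ with a branch attached at each door. Changing the routes of the pipes, or the arc and the extensions chosen for $X_i$, re-embeds these branches preserving height. Make the old and new branches thin and put them in general position. They can then be replaced one at a time, by rethreadings.

*Braids.* Two braids that induce the same mapping class of the punctured sphere differ by insertions of full twists, and of braids in which one strand circles all the others. A full twist is a rethreading of a branch. The circling can be placed at a height that meets no cocoon. Using the rest of the level sphere, isotope it to a product of small loops around the other pipes at that height. Each loop is removed by rethreading the branch of that pipe which does not contain the strand.

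*Pictures.* During a short isotopy through pictures the branches can be carried along, and this is an equivalence. By compactness and the previous steps, it suffices to show that any two pictures of a piece are isotopic through pictures. We may assume that they agree on $H_i$, and treat the upper block.

A disc system cuts $H_i$ into planar regions. Draw the contents of each part, a bridge or a sink with its arcs, vertically over its region. Every picture is isotopic to such a drawing. For a given system the drawing is unique up to isotopy, because the contents of one part can be raised above all the others and moved freely over them. Hence two disjoint systems give isotopic drawings, as their union refines both. Finally, any two systems are connected by a sequence of systems in which consecutive ones are disjoint: surger the first along an outermost disc of the second, keep both resulting discs, and repeat. ∎

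We write $\lambda(\mathcal H)$ for any realization. Its similarity class is unchanged if we move the spheres by an orientation-preserving homeomorphism of $(S^3,L)$.

## 3 Bounded tangle decompositions from thin position

Fix a position $\lambda$ of trunk at most $\omega$.

### 3.1 Deformation of splittings

Shrink each $N_k$ to a small ball around a minimum of its component, and shrink the other balls outside $M$ below the lowest thick level. Regard all of these as sources. Put $\Gamma\setminus L$ in Morse position. Between consecutive thin levels, raise its maxima above the thick level and lower its minima below it. The thick and thin levels now form a splitting realized by $\lambda$.

Among the splittings with $\lambda(\mathcal H)\preceq\lambda$, choose one with the fewest bridges of $\Gamma$. Subject to this, minimize lexicographically the non-increasing sequence of the weights $\|H_i\|$. We study this *minimal* splitting for the rest of the section. Each of its spheres meets $L$ at most $\omega$ times.

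A curve on one of the spheres is *essential* if there are points of $\Gamma$ on both sides of it. An *upper shadow* on $H_i$ is an essential curve that bounds a disc missing $\Gamma$ in the upper block, or the arc in which an upper bridge disc meets $H_i$. *Lower shadows* are defined likewise. Every block other than a product has a shadow.

A normal sphere has no shadow. Its dual graph immerses in the dual graph of the triangulation, so it is $\pi_1$-injective in the complement of the 1-skeleton. This excludes curves. It also excludes arcs, since the frontier of a neighborhood of a bridge disc would be a compressing disc.

The moves in the next proof are those of [ST] and [HS]. We must also follow their effect on realizations, which Proposition 1 allows us to choose freely.

**Assertion 1.** *No block is a product, and any upper and lower shadows on $H_i$ meet at a point outside $\Gamma$.*

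*Proof.* Suppose that the upper block of $X_i$ is a product adjacent to $X_j$. Delete its two boundary spheres. By (B1) this gives a splitting with the same bridges and one thick sphere fewer. In a realization, slide $R_i$ up its pipe and merge it with $R_j$. This only raises minima, so it contradicts minimality. A lower product adjacent to a thin sphere is symmetric. If a lower product is adjacent to $\partial M$, then $H_i$ is parallel to a normal sphere, so the upper block is a product too.

Suppose next that an upper and a lower arc meet only in endpoints. They cannot share both, since $\Gamma$ has no closed component. If they share one, push the upper bridge across its disc and then retract across the lower disc. Each block loses a bridge. If these bridges lie in $L$, choose a picture in which the two discs are vertical; the change is then a cancellation. Otherwise the realization is unchanged. Either way we contradict minimality.

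In the remaining case the shadows are disjoint. Replacing an arc by a curve around it, we get an upper disc $D$ and a lower disc $D'$ with disjoint essential boundaries. These cut $H_i$ into discs $A,A'$ and an annulus $P$, where $\partial A=\partial D$. Add the thin sphere $D\cup P\cup D'$, which meets $\Gamma$ because $\Gamma\cup\partial M$ is connected. Replace $H_i$ by $A\cup P\cup D'$ pushed down and $D\cup P\cup A'$ pushed up, in this order. By (B1) we get a splitting with the same bridges, in which one weight is replaced by two smaller ones.

Choose $R_i$ so that its middle disc is a row of three squares lying in $A,P,A'$, with $D$ and $D'$ as vertical walls. Lower the part over the first square together with the part under the first two. Raise the rest, and stretch the middle square into a pipe. This uses only thinnings and equivalences, and it realizes the new splitting, a contradiction. ∎

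### 3.2 From a minimal splitting to almost normal spheres

This subsection adapts the arguments of [CG], [R], [T2] and [St]. All its isotopies preserve $\Gamma$.

Let $X$ be a piece with thick sphere $H$. A spine of a block consists of $\partial_-C$ and a tree joining its components and one point of each bridge. The complement of the two spines is swept out by copies $H_u$ of $H$, for $-1<u<1$, transverse to $\Gamma$. Let $Q$ be a disc as in Assertion 2, or the part of the 2-skeleton in $X$, in general position.

Call a regular level *low* (*high*) if it has a lower (upper) shadow that meets $Q$ at most in its endpoints. Call it *bad* if an arc or circle of $H_u\cap Q$ is itself a shadow.

**(S1)** Levels near $-1$ are low, and levels near $1$ are high. To see this, use a small arc near a bridge, or a meridian of an edge of the tree.

**(S2)** A bad level has exactly one of the two labels, and the levels just beyond the adjacent critical values also have this label. Indeed, its shadow can be pushed off $Q$, on the side away from the next saddle. It can also be kept disjoint from any other shadow that avoids $Q$, so Assertion 1 excludes the opposite label.

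In particular, some level is not bad.

**Assertion 2.** *We may suppose that the thin spheres are normal.*

*Proof.* Suppose that a piece $X$ contains a disc $Q$ whose interior misses $\Gamma$, and whose boundary is either an essential curve on a thin sphere, or an arc on a thin sphere together with a component of $\Gamma\cap X$. No level meets $Q$ only in inessential circles. In the first case, surgery on these circles would contradict (B2). In the second case there are arcs of intersection. An innermost essential circle, or failing that an outermost arc, is a shadow after surgery on the inessential circles. So all levels are bad, which is impossible.

Now minimize the number of circles in which the thin spheres meet the faces. An innermost circle is inessential by the above, and irreducibility removes it. So there are none. A returning arc, a non-disc component in a tetrahedron, or a disc that meets an edge twice would each provide a disc $Q$. ∎

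**Assertion 3.** *We may suppose that the thick spheres are almost normal.*

*Proof.* Take $Q$ to be the part of the 2-skeleton in $X$.

*Step 1.* A level that is not bad meets the faces in normal arcs and inessential circles. Otherwise an innermost essential circle or returning arc would be a shadow. Suppose that two adjacent levels are not bad. The tangency between them does not join two different arcs, since normal arcs are determined by their endpoints. So their graphs of arcs are isotopic in $H$, fixing $H\cap\Gamma$. Shadows can be moved off inessential circles, so the two levels have the same labels.

Consider the last interval of low levels. If no interval follows it, it is high by (S1). Otherwise it is not bad, by (S2). The next interval is then bad, hence high, and (S2) makes our interval high as well. We thus have a level that is both low and high, and so is not bad.

Take this level as $H$, and remove its inessential circles by irreducibility. There are shadows $\sigma_+$ and $\sigma_-$ whose interiors miss the faces. By Assertion 1 they lie in a single component $\Pi$ of the intersection of $H$ with a tetrahedron $\Delta$. For the same reason, no other such component contains a shadow.

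*Step 2.* Suppose that a tetrahedron contains non-disc components. At least two of their boundary curves are innermost among these curves on its boundary. A curve of $H$ parallel to an innermost one is a shadow: push the disc that it bounds inwards, over any disc components. So these curves lie in $\partial\Pi$. Their shadows are disjoint, and hence of one kind, say lower.

The shadow $\sigma_+$ must meet each of them, however close to $\partial\Pi$ we draw them. So there are exactly two innermost curves, and $\sigma_+$ is an arc joining them. Its bridge $e$ joins them along an edge without meeting $H$ in between. Any further boundary curve would separate the two. Thus $\Pi$ is an annulus, and it is the only non-disc component.

The bridge disc does not wind around $e$. If it did, its boundary, pushed off $e$, would link a cycle of the 1-skeleton. After surgery along its circles in the faces, the bridge disc therefore lies in $\Delta$. So $\Pi$ consists of two discs tubed along $e$.

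*Step 3.* Normal curves on a tetrahedron have length $3$ or $4k$. Disjoint ones of length more than $3$ are parallel, and one of length $4k$ meets some edge $k$ times. Suppose that $k\ge2$ occurs. On each side of the parallel family, the outermost curve has two consecutive points on an edge, and so its disc contains a shadow arc.

If there is a tube, we can make it so thin that this arc misses both its core curve and the interior of $\sigma_+$. This contradicts Assertion 1. If there is no tube, both outermost discs are $\Pi$, so the family has one member. Three points on one edge would give upper and lower arcs that share only an endpoint. So $k=2$ and $\Pi$ is an octagon.

Finally, $H$ has shadows, so it is not normal. ∎

**Assertion 4.** *There are $O(t)$ pieces.*

*Proof.* Cut a tetrahedron along the thin spheres and $\partial M$. At most two of its cells in $M$ do not lie between parallel discs. So all but $2t$ pieces are products between parallel normal spheres. In such a piece, $H$ consists of two parallel spheres and a tube. Both boundary spheres then lie in the same block, and the piece can be drawn as a U-turn of parallel strands.

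Suppose that $X_i,X_j,X_l$ are three consecutive such pieces, disjoint from $\partial M$. By symmetry assume that $j<i<l$. The other neighbor $X_m$ of $X_i$ has $m<i$. Absorbing the product $X_i\cup X_j$ into $X_m$ gives a splitting with fewer bridges. In a realization, let the two pipes from $R_j$ run side by side up to height $i$. Straightening the resulting S-bend uses only thinnings and equivalences, a contradiction.

So chains of such pieces have length at most two. The pieces form a tree and $\partial M$ has $O(t)$ components, which gives the bound. ∎

### 3.3 Ladders

Let $F$ be the union of $\partial M$, the thin spheres, and the thick spheres with their tubes compressed. It consists of $O(t)$ spheres. Its discs of one type in a tetrahedron form a *stack*. Foliate the regions between consecutive discs of a stack, and between consecutive parallel arcs in a face, compatibly by intervals, called *fibres*.

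*Mark* the first and last disc of every stack, the octagons, the discs that carried a tube, the discs that meet $L$, and one disc of each sphere. Fix $b=\Theta(\omega t^2)$ exceeding the number of marked discs by at least $6$. A connected subset of $F$ that avoids the marked discs has a *translate* on each side, obtained by following the fibres to the next sheet. Translation is injective because each sphere separates $S^3$.

A *ladder* is an embedded annulus $E\subset M\setminus\Gamma$ that is a union of fibres, is transverse to the faces, and meets at least one face. It must meet $F$ in consecutive curves $\gamma_1,\dots,\gamma_n$ that avoid the marked discs and the peripheral spheres, with $\partial E=\gamma_1\cup\gamma_n$. We allow $n=1$. We call its two sides *left* and *right*. Each interval of indices gives a subladder.

The curves cut the spheres that they lie on into *patches*. Patches and curves are the vertices and edges of a forest. Let $\gamma_0$ and $\gamma_{n+1}$ be the outward translates of $\gamma_1$ and $\gamma_n$. A patch is *plain* if it misses the marked discs and $\gamma_0,\gamma_1,\gamma_n,\gamma_{n+1}$. At most $b$ patches are not plain. Both translates of a plain patch are patches, with each boundary index changed by $\pm1$.

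A *finger* is a disc in $F$ that is bounded by some $\gamma_k$ and contains no marked disc.

**Assertion 5.** *There is $\Lambda=2^{O(b\log b)}$ such that $n\le\Lambda(f+1)$ for every ladder, where $f$ is the number of patches that are fingers.*

*Proof.* The forest has at most $f+b$ leaves. So at most $a_0=4f+6b$ of the $2n$ sides of curves fail to adjoin a plain annulus.

Group the plain annuli into maximal sequences of distinct successive translates. With the fibres between its members, each sequence forms a product, called a *band*. Stacks are finite, so at least one end of each band faces a patch that is not plain. Hence there are $k\le2b$ bands. Let them contain $m_1\le\dots\le m_k$ annuli, and put $a_i=a_0+2(m_1+\dots+m_i)$. We show that
$$m_{i+1}\le Kb^2a_i \tag{1}$$
for an absolute constant $K$. Then $2n\le a_k\le(1+2Kb^2)^{2b}a_0$, as required.

Suppose that (1) fails. Let $Y$ be a thin neighborhood of $E$ and of the bands with index $j>i$. It misses $L$, and it is a circle bundle over a surface $\Sigma$ made of a disc and $k-i$ ribbons. As $S^3$ contains no Klein bottle and no non-separating torus, $\Sigma$ is planar and $Y=\Sigma\times S^1$. Also $F\cap Y=\alpha\times S^1$, where $\alpha$ has at most $a_i$ endpoints. Since $F$ contains no torus, $\alpha$ consists of arcs. Each arc of $\Gamma\cap Y$ crosses a band and lies over a co-core of its ribbon. We can arrange that these co-cores are distinct.

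There is at least one such arc. In a face that meets $E$, take the segment of $E$ nearest to an edge within its family of parallel arcs. It shows that every $\gamma_p$ adjoins a patch that meets $\Gamma$. Since $m_{i+1}>a_i$, some $\gamma_p$ has annuli of our bands on both sides.

Choose thin collars of the spheres, so that the rest of $\Sigma$ consists of strips between adjacent strands of $\alpha$. The strips have at most $a_i+2k\le2a_i$ ends. Apply (Q2) to their midlines and to one co-core of each ribbon. The product of the resulting homeomorphism with the identity of $S^1$ extends to a homeomorphism of $M$ that fixes $L$ and $\partial M$. Let $\Gamma'$ be the image of $\Gamma$. Each arc of $\Gamma'\cap Y$ crosses the midlines at most $\kappa=O(ba_i)$ times.

Isotope these arcs so that they cross the strips along fibres. Their remaining parts project to disjoint chords in the rectangles that form the collar of $\alpha$. We can give each chord at most one critical point of the collar coordinate, *however far it travels along $F$*.

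Outside the collars, $\Gamma'$ arises from $\Gamma$ by deleting arcs and adding fibres. Each added fibre is parallel to an arc of $\Gamma$ at a corner of its cell. So the blocks remain blocks, by (B1). Draw each piece as in (B3), with the collar coordinate as height near $\Gamma'$. For a thin sphere, first push the contents of its half collar over the door. Raise the maxima that lie below the thick sphere and lower the minima that lie above it, leaving $L$ fixed. Our spheres now form a splitting for $\Gamma'$; they still meet it at the marked discs.

We count bridges. Consecutive vertical arcs move monotonically through the ordered pieces, so any $b$ consecutive arcs of $\Gamma\setminus F$ include a bridge. Each arc of $\Gamma$ through band $j$ has therefore lost at least $\lfloor(m_j-1)/b\rfloor$ bridges. It has gained at most $\kappa$ from fibres and $\kappa+1$ from chords. For large $K$ the total has decreased. Carrying $\Gamma'$ back to $\Gamma$ gives a splitting with fewer bridges and the same realizations, a contradiction. ∎

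**Assertion 6.** *All fingers of a ladder leave it on the same side, say the right. If $\gamma_i$ bounds a finger, the indices of the curves inside it are all greater than $i$ or all less than $i$.*

*Proof.* Suppose that two fingers leave on opposite sides. Glue them abstractly, identifying their boundaries along the fibres of $E$. The result is a sphere made of copies of normal discs in $M$ that miss $L$. Its disc counts satisfy the matching equations and the quadrilateral condition, with Euler characteristic $2$. The corresponding normal surface has a sphere component, which is peripheral by the choice of $M$. All its classes occur in the non-peripheral part of $F$, contradicting (N).

Write $D_k$ for the finger bounded by $\gamma_k$. Suppose that $D_i$ contains curves with indices on both sides of $i$, and let $j'<i<j$ be the nearest ones. The annulus $D_i\setminus\operatorname{int}D_j$ leaves $\gamma_i$ to the right and reaches $\gamma_j$ from the left. With the part of $E$ between these curves it forms a closed embedded surface $T$. Since $T$ is two-sided, a co-orientation of $D_i$ points the same way along $E$ at $\gamma_i$ and at $\gamma_j$. The same holds for $\gamma_{j'}$.

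By symmetry we may assume that $\gamma_{j'}\not\subset D_j$, so that $\gamma_{j'}\subset T$. Follow the fibres just to the right of $E$ from $\gamma_{j'}$ to $\gamma_i$. This path joins the two sides of $T$ without crossing it, which is impossible in $S^3$. ∎

**Assertion 7.** *A chain of nested fingers has length at most $\mu=O(b\Lambda)$.*

*Proof.* Take a maximal chain, of length $m$, listed from the outside in. By Assertion 6, each index lies below all later ones or above all later ones. By symmetry, at least half are of the first kind. These increase, and the others lie above all of them. Pass to the subladder spanned by this increasing sequence. Consecutive terms now bound a common patch.

Call an index $p$ *simple* if the patch on the right of $\gamma_p$ is plain and lies on the left of all its other boundary curves. The simple indices form at most $b$ intervals. Indeed, the patch that follows a maximal interval is a translate of the last one, so it is not plain and it determines its index. All but $b$ terms of our sequence are simple. So one interval $J$ contains at least $m/(2b)-1$ consecutive terms.

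The patches indexed by $J$ are successive translates. Each of their other boundary curves therefore gives an isometry of $J$ into the set of indices. These isometries have disjoint images, so at most two of the images meet $J$. Hence $m'\ge m/(4b)-2$ consecutive steps of our increasing sequence are made by one isometry. If $m'\ge2$, it is a translation $p\mapsto p+\delta$ with $\delta>0$.

These steps span a subladder with $m'\delta+1$ curves. For all but its last $\delta$ indices $p$, the patch on the right of $\gamma_p$ also adjoins $\gamma_{p+\delta}$. So at most $\delta$ of its patches are fingers. Assertion 5 gives $m'\delta+1\le\Lambda(\delta+1)$, whence $m'\le2\Lambda$. ∎

**Assertion 8.** *At most $2^{O(b\log b)}$ curves of a ladder separate two given points on a sphere of $F$.*

*Proof.* Call a curve *central* if both discs that it bounds in $F$ contain a patch that is not plain. The central curves form a subforest with at most $b$ leaves. Every other curve bounds a finger made of plain patches. By Assertion 7, a path in the forest contains at most $2\mu$ curves that are not central.

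Suppose that $\gamma_p$ is central and $\gamma_{p\pm1}$ is not. Translating the finger of $\gamma_{p\pm1}$ shows that $\gamma_p$ lies within distance $\mu$ of a patch that is not plain. At most $b^2\mu$ central curves do so. Hence the central indices form at most $b^2\mu+1$ intervals.

In the subladder of such an interval, each patch that is a finger contains a non-plain patch of the original ladder. So $f\le b$ there, and the interval has length at most $\Lambda(b+1)$. This bounds the total number of central curves. ∎

### 3.4 Weights

**Proposition 2.** *The minimal splitting satisfies $\|F\|\le2^{O(\omega t^3\log(\omega t))}$.*

*Proof.* Co-orient $F$, and let $x(e)$ be its number of points on the edge $e$. For a point $z$ of $F$ on $e$, let $\rho(z)$ be the number of points of $F\cap e$ behind $z$ minus the number ahead of it. If a normal arc runs from $z\in e$ to $z'\in e'$, then
$$\rho(z')-\rho(z)=\varepsilon\,\bigl(x(e)-x(e')\bigr). \tag{2}$$
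Here $\varepsilon=1$ if the co-orientation points away from the corner that the arc cuts off, and $\varepsilon=-1$ otherwise.

Let $V$ be the space of real functions $y$ on the edges for which the increments $\varepsilon(y(e)-y(e'))$ sum to zero around every disc of $F$. It contains $x$. It is defined by one equation of bounded size for each disc type. By Cramer's rule it has a basis of $d\le6t$ integer vectors $y_1,\dots,y_d$ with entries of size $2^{O(t)}$. Since $F$ consists of spheres, the increments for $y_s$ are those of an integer function $\varphi_s$ on the points of $F$ in the 1-skeleton.

We bound the oscillation of $\varphi_s$ on a sphere. Extend it linearly over the arcs. Extend it over each disc by coning, giving the center the value of a corner that is chosen once for each type. On parallel discs these extensions agree up to sign and an integer constant. So we can choose them so that their half-integer level curves are invariant under translation. Each disc contains $2^{O(t)}$ arcs of these curves, and no closed ones.

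At most $q=b\,2^{O(t^2)}$ level curves meet a marked disc or a peripheral sphere. Every other level curve has two translates, and they are level curves. A maximal sequence of distinct successive translates among these other curves spans a ladder. Stacks are finite, so at least one end of this ladder faces one of the $q$ exceptional curves. Thus there are at most $2q$ ladders.

Two points of a sphere whose values differ by $m$ are separated by at least $m$ level curves. By Assertion 8, the oscillation of $\varphi_s$ is therefore at most $\Omega=2^{O(b\log b)}$.

Write $x=\sum\xi_sy_s$, and fix a point $z_0$ on a sphere of $F$. By (2),
$$\rho(z)-\rho(z_0)=\sum_s\xi_s\bigl(\varphi_s(z)-\varphi_s(z_0)\bigr)$$
on this sphere. So $\rho$ takes at most $(2\Omega+1)^d$ values there. A point $z$ is determined by its edge, the direction of the co-orientation along that edge, and $\rho(z)$. Each sphere therefore has weight at most $12t(2\Omega+1)^{6t}$. ∎

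## 4 Main result

A *code* consists of the following data:

- the coordinates of a surface made of normal discs and octagons;
- the locations of some tubes along segments of edges;
- a label (thick, thin or boundary) for each resulting component;
- an order on the thick components, and an upper side for each.

A code is *valid* if it describes a splitting of some base, with normal thin spheres and almost normal thick spheres. The test below is modelled on Schleimer's fast normalization [Sc].

**Proposition 3.** *Validity can be decided in polynomial time. The level counts of the realizations of a valid code can be computed in polynomial time.*

*Proof.* Apply (Q3) to the points on the edges, paired by the normal arcs. We obtain the components, their coordinates and Euler characteristics, and the number of points of each on any specified part of an edge. Parity along edge paths tells us on which side of a sphere a given point lies. So we can check that each region $C$ of $M$ has exactly one thick boundary sphere $H$. We can also check all the other requirements, except that $C$ is a block.

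Call the arcs of $\Gamma\cap C$ *segments*. The faces meet $C$ in rectangles and hexagons, which have two and three segments as sides. We define a set $S$ of segments. It starts with the segment along which the octagon or tube of $H$ has a bridge disc in $C$. If $C$ contains the inside of the tube, it starts empty instead. Whenever all but one of the segments of a polygon lie in $S$, add the last one. We claim that *$C$ is a block if and only if every segment outside $S$ joins $H$ to another sphere.*

Compress the tube if $C$ contains its inside. Push $H$ across the segments of $S$ in order. For each segment after the first, the remnant of its polygon is a bridge disc. Compress along any remnant with no segments left, and discard balls inside tetrahedra. Let $C'$ and $H'$ be the results.

Then $H'$ is normal. Indeed, the first step replaces the exceptional cell by cells of the ordinary kind. The polygons and segments of an ordinary cell form a subgraph of the dual graph $K_4$ of the boundary of the tetrahedron. At the end this subgraph has no vertex of degree less than two, so it is empty or 2-connected. Its complementary discs are then triangles and quadrilaterals.

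By (B1), $C$ is a block exactly when the components of $C'$ are blocks. A normal sphere has no shadow, so this happens exactly when they are products. In a product, every segment joins $H'$ to another sphere. Conversely, if every segment does so, then each remaining polygon has an even number of segments. Each cell then lies between two parallel discs, and $C'$ is a product. This proves the claim.

The rectangles pair the segments by $O(t)$ interval isometries. All segments in an orbit join the same spheres, and $S$ is a union of orbits. Call a segment *special* if it is a starting segment, a side of a hexagon, or adjacent to one chosen point of a component of the untubed surface. An orbit in $M$ with no side of a hexagon follows a whole component, so every such orbit has a special member. By (Q3) we can tell which special segments share an orbit. There are $O(t)$ hexagons, so we can compute $S$ and apply the test.

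Finally, the number of minima in $R_i$ is half the excess of $|H_i\cap L|$ over the number of points of $L$ on the thin spheres of the lower block. The maxima are counted in the same way. These numbers determine the level counts. ∎

Consider the valid codes that satisfy the bounds of Assertion 4 and Proposition 2. Each consists of $O(t)$ integers, and so has $O(\omega c^4\log(\omega c))$ bits. Let $\mathcal L_\omega$ contain one realization of each.

**Theorem 4.** *Let $L$ be a non-splittable link with a diagram of $c\ge1$ crossings.*

1. *For every position $\lambda$ of trunk at most $\omega$, there is $\lambda'\in\mathcal L_\omega$ with $\lambda'\preceq\lambda$.*
2. *Every thin position of $L$ is similar to a member of $\mathcal L_{2c}$. In particular, $L$ has at most $2^{O(c^5\log c)}$ thin positions up to similarity.*
3. *The codes of the thin members of $\mathcal L_{2c}$ can be listed in time $2^{O(c^5\log c)}$ and polynomial space.*

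*Proof.* For (1), take a minimal splitting for $\lambda$. By Assertions 2–4 and Proposition 2, it has a code within the bounds. By Proposition 1, the choice of realization does not matter.

The link has a bridge position with at most $c$ maxima. Its trunk is at most $2c$ and its width is at most $2c^2$. A position of trunk $2m$ has width at least $2m^2$. So thin positions have trunk at most $2c$, and (2) follows from (1).

For (3), run through all strings of the allowed length twice, using Proposition 3. The first pass finds the least width, and the second outputs the codes that attain it. ∎

**Corollary 5.** *Given a diagram of any link $L$ and an integer $k$, deciding whether $w(L)\le k$ is in NP. The same holds for $\operatorname{trunk}(L)\le k$.*

*Proof.* For a non-splittable link, both minima are attained in $\mathcal L_{2c}$, so a code is a certificate. Under split union, width is additive and trunk is the maximum, as one sees by restricting and by stacking positions. A splittable link has a normal splitting sphere of weight $2^{O(t)}$ [HLP], and (Q3) verifies it and gives the partition of the components. So we certify a decomposition into sublinks and supply a code for each. A valid code yields a position whether or not its sublink is splittable, so nothing more needs to be checked. ∎

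## 5 Examples

We first show that similarity cannot be replaced by equivalence in Theorem 4, whatever finite list is used.

Let $L$ consist of thirteen unknots: a ring $O$, three rings $A_1,A_2,A_3$ that each clasp $O$, and three *beads* clasping each $A_i$. Draw each component with one minimum and one maximum, in the following order from the bottom:

$$\min A_1,\ \text{beads of }A_1,\ \min O,\ \max A_1,\ \min A_3,\ \text{beads of }A_3,$$
$$\max A_3,\ \min A_2,\ \max O,\ \text{beads of }A_2,\ \max A_2 .$$

The beads occupy disjoint intervals of height. The ring $A_3$ clasps $O$ below the beads of $A_3$, and above this clasp the two strands of $O$ run side by side. Call this position $\lambda_0$. The twelve clasps have linking number $\pm1$, so $L$ is non-splittable.

**Claim 1.** *The position $\lambda_0$ is thin, of width $86$.*

*Proof.* Width is the sum, over the critical points, of the mean of the counts just below and just above. Each component contributes at least $2$ at its own critical points. If the height intervals of two components overlap, two of their four extreme points lie within the interval of the other component. This contributes at least $4$ more. So a position with $p$ overlapping pairs has width at least $26+4p$. Equality holds for $\lambda_0$, with $p=15$.

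In any position the twelve clasped pairs overlap. For some $i$, neither the highest nor the lowest point of $L$ lies on $A_i$ or its beads. The other nine components are connected by clasps, so their intervals cover all heights of $L$. Each bead of $A_i$ overlaps one of them. Hence $p\ge15$. ∎

**Claim 2.** *The link $L$ has infinitely many inequivalent thin positions.*

*Proof.* The two parallel strands of $O$ lie in a pipe that leads to a ball containing the top of $O$, the ring $A_2$ and its beads. Rethread this pipe so that it spirals $k$ times around one strand of the middle bead of $A_3$. The result $\lambda_k$ is thin.

Between the thin levels just below and just above this bead lie the bead and four monotone arcs. Join an arc of $O$ to an arc of $A_3$ by paths in the two level spheres. The linking number of this loop with the bead does not depend on the paths. So the set of absolute values of these four numbers is invariant under equivalence. It is unbounded as $k$ grows. ∎

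Finally, the list in Theorem 4 must be exponentially long. Take the connected sum of $n$ trefoils and $n$ torus knots of type $(3,4)$, which has a diagram with $11n$ crossings. The summands are small, with bridge indices $2$ and $3$. By [T1] and [RS], a thin position is obtained by stacking minimal bridge positions of the summands, and every order gives the same width. The orders produce $\binom{2n}{n}$ different sequences of level counts, and hence at least that many similarity classes.
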